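\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\h}{\hat h}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\YY}{\mathbb Y}
\newcommand{\MM}{\mathbb M}
\newcommand{\Sl}{\mathbb S}
\newcommand{\GG}{\widehat{\mathbb G}_\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
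\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[q-deformed DS-reduction for groups of complex size]
{Q-pseudodifference Drinfeld--Sokolov reduction for classical groups of complex size.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Pirozerski and M.~Semenov-Tian-Shansky computed the q-deformed Drinfeld--Sokolov reduction of $\mathfrak{gl}_\lambda$ for generic $\lambda$. We extend their theorem to every complex $\lambda$ and to orthogonal and symplectic groups of complex size. For these groups the reduction exists if and only if no power of $q^\lambda$ equals $-1$, and it leads to a Poisson bracket of reflection type on q-pseudodifference symbols of degree $\lambda$.
\end{abstract}
\maketitle

\section{Introduction}

The second Adler--Gelfand--Dickey bracket on differential operators of order $n$ is obtained from the affine algebra $\widehat{\mathfrak{gl}}_n$ by the Drinfeld--Sokolov (DS) reduction \cite{DS}. The bracket also makes sense for pseudodifferential symbols of any complex degree $\lambda$ \cite{KhZ}. B.~Khesin and F.~Malikov \cite{KhM} showed that it is still given by a reduction, in which $\mathfrak{gl}_n$ is replaced by B.~Feigin's algebra $\mathfrak{gl}_\lambda$ of matrices of complex size \cite{F}. Their theory covers the other classical series too: Feigin's simultaneous deformation of the orthogonal and symplectic algebras reduces to self-adjoint symbols. Both families have recently been used in Feigin--Frenkel duality at complex rank \cite{R}.

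The q-deformed $\mathcal W$-algebras were introduced in \cite{FR1}, and a q-difference DS-reduction was constructed in \cite{FRS,SS} for every semisimple group. It depends on a Coxeter element $s$ in two ways. The constraint surface is a Bruhat cell $NsN$, and the Cartan part of the r-matrix is the Cayley transform of the product of $s$ with the dilation operator. For later work in finite rank see \cite{IM,CS} in type $\mathsf A$, and \cite{FR2,FHR} for other types and for the relation with folding.

The only treatment of complex size in the q-difference setting that we know is due to A.~Pirozerski and M.~Semenov-Tian-Shansky. In \cite{PS1} they defined a q-deformed Gelfand--Dickey bracket on
\[
\GG=\{L=D^\lambda+u_1D^{\lambda-1}+u_2D^{\lambda-2}+\cdots\},\qquad (Df)(z)=f(qz).
\]
In \cite{PS2} they constructed an algebra $L\mathfrak{gl}_q^\lambda$ of semi-infinite matrices and found, for $\lambda\ne0$, the r-matrices which admit its reduction. Under the assumption that $q^\lambda$ is not a root of unity, they computed the quotient brackets on $\GG$ and proved that exactly one of them is involutive \cite[Theorems 6.1, 6.2]{PS2}. Their construction is confined to the general linear series. As they point out, their algebra has no analogue of the cyclic permutation. It also has no transposition in the antidiagonal. So neither the orthogonal and symplectic groups nor their Coxeter cells are available in it.

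In this paper we overcome both difficulties by using matrices with \emph{two ends}, whose rows and columns are numbered by
\[
0,\,1,\,2,\,\dots\qquad\dots,\,\lambda-2,\,\lambda-1 .
\]
Such matrices have four corners, and Coxeter elements exist for all the classical series. Working with the class of r-matrices of \cite{PS2}, we obtain the following results.

\smallskip
1) \emph{General linear case.} For every $\lambda\in\CC$ we find all r-matrices which admit the reduction and compute the quotient brackets (theorems \ref{rA} and \ref{mainA}). The quotient consists of operators with two ends,
\[
L=D^\lambda+u_1D^{\lambda-1}+u_2D^{\lambda-2}+\cdots\quad\cdots+v_1D+v_0 .
\]
The $u_i$ generate a Poisson subalgebra. Restriction to it gives the main theorem of \cite{PS2} with no condition on $\lambda$ (corollary \ref{old}). For the uniqueness theorem of \cite{PS2}, on the other hand, the condition on $\lambda$ is necessary (theorem \ref{uniq}).

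2) \emph{Orthogonal and symplectic cases.} We construct loop groups of types $\mathsf B_\lambda$, $\mathsf C_\lambda$, $\mathsf D_{\lambda+1}$ and prove a cross-section theorem for their Coxeter cells (theorem \ref{cross}). The reduction exists if and only if $q^{m\lambda}\neq-1$ for all $m\in\ZZ$, and the r-matrix is then unique (theorem \ref{rB}). The three quotients map onto $\GG$ and induce on it one and the same bracket (\ref{refl}). For a subgroup $G^\circ$ of the symplectic group the quotient is exactly $\GG$ with this bracket (theorem \ref{mainB}). This is the q-difference counterpart of the orthogonal and symplectic part of \cite{KhM}.
\smallskip

The brackets are computed directly at complex $\lambda$, whereas \cite{KhM,PS2} deduce them from the integer case. Our trace is the one of J.~Bernstein (see \cite{KhM}), in the q-version of \cite{PS2}. The completion of the matrix algebra is modelled on Hahn--Neumann series \cite{N}. On the quantum side, deformed $\mathcal W$-currents of types $\mathsf B,\mathsf C,\mathsf D$ were unified in \cite{FJMV} by an algebra given by generators and relations. We expect (\ref{refl}) to be related to a classical limit of that algebra, but we do not prove this.

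The article is arranged as follows. Section 2 describes the reduction scheme and the brackets which will appear on the quotients. Matrices and groups of complex size are constructed in section 3. The cross-section theorem is proved in section 4, the r-matrices are classified in section 5, and the quotient brackets are computed in section 6.

We use the following notation. We fix $q$ with $0<|q|<1$, a value of $\ln q$, and $\lambda\in\CC$. Put $\NN=\{0,1,\dots\}$, $K=\CC((z^{-1}))$ and
\[
(\h^wg)(z)=g(q^wz),\qquad \theta=\h^\lambda .
\]
The constant term of $g\in K$ is denoted by $\int g$, and $\la g,g'\ra=\int gg'$. A \emph{skew multiplier} is an operator $a$ in $K$ acting termwise by $z^m\mapsto a_mz^m$, with $a_{-m}=-a_m$. These are exactly the skew-symmetric operators commuting with $\h$.

Let $\Gamma=\ZZ\oplus\ZZ\omega$ be the ordered group in which $\omega$ exceeds every integer. We write $\gamma\mapsto\bar\gamma$ for the homomorphism $\Gamma\to\CC$ with $\bar1=1$, $\bar\omega=\lambda$, and put $\h^\gamma=\h^{\bar\gamma}$. Thus $\omega$ serves to order the indices, and $\lambda$ is its numerical value. We often use Neumann's lemma \cite{N}: if $S,T\subset\Gamma$ are well ordered, then $S+T$ is well ordered and each of its elements has only finitely many representations as such a sum. If the elements of $S$ are positive, the same is true of the set of all finite sums of elements of $S$.

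\section{The reduction scheme and Poisson brackets on symbols.}

\subsection{Reduction procedure.}
Let $\fg=\fn_-\oplus\fh\oplus\fn$ be the triangular decomposition of one of the Lie algebras of matrices over $K$ defined in section 3, and let $\mathcal P_-,\mathcal P_0,\mathcal P_+$ be the projections. Put $X^0=\mathcal P_0X$, $\fb=\fh\oplus\fn$ and $N=\exp\fn$. The algebra $\fg$ has a non-degenerate invariant inner product, preserved by $\h$, for which $\fn^\perp=\fb$ and $\fb^\perp=\fn$.

In type $\mathsf A$ the phase space is the associative algebra $\fg$ itself. A covector at $\cL$ is an element $d\in\fg$, and its gradients are $\nabla=\cL d$, $\nabla'=d\cL$. In the other types the phase space is a group. A covector at $\cL$ is then a form $\delta\cL\mapsto\la\nabla',\cL^{-1}\delta\cL\ra$ with $\nabla'\in\fg$, and $\nabla=\cL\nabla'\cL^{-1}$. For a covector $X$ put
\[
Z_X=\h^{-1}\nabla-\nabla',\qquad \bar Z_X=\h^{-1}\nabla+\nabla'.
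\]
By an r-matrix we always mean, as in \cite{PS2}, an operator $r=\frac12(\mathcal P_+-\mathcal P_-)+r^0\mathcal P_0$, where $r^0$ is a skew-symmetric operator in $\fh$ commuting with $\h$. The gauge covariant bracket of \cite{S,FRS,SS,PS2} is given by the skew form
\begin{equation}\label{pi}
\pi(X,Y)=\la rZ_X,Z_Y\ra+\tfrac12\la Z_X,\bar Z_Y\ra .
\end{equation}

The group $N$ acts by gauge transformations $\cL\mapsto\h(T)\cL T^{-1}$ and preserves a constraint surface $\YY$. A covector at a point of $\YY$ is \emph{conormal} if it annihilates the tangent space to $\YY$. It is \emph{invariant} if it annihilates the vectors $\h(Y)\cL-\cL Y$, $Y\in\fn$, which means that $Z_X\in\fb$. For invariant covectors the first term of (\ref{pi}) equals $\la r^0Z_X^0,Z_Y^0\ra$. A gauge transformation conjugates $Z_X$ and $\bar Z_X$ by $T$, so on invariant covectors $\pi$ is gauge invariant for every $r$.

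\begin{definition}
An r-matrix \emph{admits the reduction} if, at every point of $\YY$, we have $\pi(X,Y)=0$ for all invariant $X$ and all conormal $Y$.
\end{definition}

This is the first class condition of \cite[section 5]{PS2}, stated for covectors so that no functions have to be extended beyond $\YY$. Suppose that $\Sl\subset\YY$ is a cross-section, and that at its points the tangent space to $\YY$ is the sum of the tangent spaces to $\Sl$ and to the orbit. A \emph{differential} of a function $\varphi$ on $\YY/N\simeq\Sl$ is an invariant covector whose restriction to $\Sl$ is $d\varphi$. Two differentials differ by a conormal covector. Hence, if $r$ admits the reduction, the \emph{quotient bracket} $\{\varphi,\psi\}=\pi(X,Y)$ does not depend on the choice of differentials $X,Y$ of $\varphi,\psi$.

\subsection{Symbols with two ends.}
Let $\mathcal D$ be the algebra of series $A=\sum_{\gamma\in\Gamma}A_\gamma D^\gamma$, $A_\gamma\in K$, for which $\{-\gamma:A_\gamma\ne0\}$ is well ordered, with the relation $D^\gamma g=\h^\gamma(g)D^\gamma$. It has the invariant inner product $\la A,C\ra=\int(AC)_0$. Let $P_+,P_0,P_-$ be the projections onto the terms of positive, zero and negative degree, and put $R=\frac12(P_+-P_-)$. Let
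\[
\MM=\Big\{L=\sum_{0\le\gamma\le\omega}u_\gamma D^{\omega-\gamma}\in\mathcal D:\ u_0=1\Big\},\qquad v_j=u_{\omega-j}\quad(j\in\NN).
\]
The coefficients $u_1,u_2,\dots$ are arbitrary, and finitely many $v_j$ are non-zero. We identify $\GG$ with the set of series $D^\omega+\sum_{i=1}^\infty u_iD^{\omega-i}$. Omitting the $v_j$ gives a projection $\MM\to\GG$.

It is enough to define a bracket on linear functionals $\varphi=\la L,\xi\ra$, $\psi=\la L,\eta\ra$, where $\xi,\eta\in\mathcal D$ are finite sums; it is then extended by the chain rule. We write
\[
A=L\xi,\quad A'=\xi L,\qquad C=L\eta,\quad C'=\eta L .
\]
For a skew multiplier $a$ and $L\in\MM$ put
\begin{equation}\label{gd}
\begin{split}
\{\varphi,\psi\}_a={}&\la RA,C\ra-\la RA',C'\ra+\tfrac12\la A_0,\theta C_0'\ra-\tfrac12\la\theta A_0',C_0\ra\\
&+\la a(A_0-\theta A_0'),C_0-\theta C_0'\ra .
\end{split}
\end{equation}
If $1+\theta$ is invertible, put for $L\in\GG$
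\begin{equation}\label{refl}
\begin{split}
\{\varphi,\psi\}_{\rm refl}={}&\la RA,C\ra-\la RA',C'\ra+(A|C')-(A'|C)\\
&+\frac12\Big\la\frac{1-\theta}{1+\theta}(A_0+A_0'),\,C_0+C_0'\Big\ra,
\end{split}
\end{equation}
where
\[
(A|C)=\tfrac12\int A_0C_0+\sum_{\gamma>0}\int A_\gamma C_\gamma .
\]
Since $\la A,C\ra=\la A',C'\ra$, one may replace $R$ by $R\pm\frac12$ in both formulas. In particular, each bracket of linear functionals involves only finitely many coefficients of $L$. For (\ref{gd}) and for the coefficients $u_\alpha,u_\beta$ with $\alpha\le\beta$, this is seen by using $R+\frac12$: only the degrees between $0$ and $\min(\alpha,\omega-\beta)\in\NN$ of $A,A'$ contribute.

\begin{proposition}\label{jacobi}
Neither (\ref{gd}) nor (\ref{refl}) depends on the terms of $\xi,\eta$ of degree $\le-\omega$. Formula (\ref{gd}) defines a Poisson bracket on $\MM$ which descends to $\GG$. Formula (\ref{refl}) defines a Poisson bracket on $\GG$.
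\end{proposition}

\begin{proof}
Let $L\in\mathcal D$ have leading term $D^\omega$, and let $\xi$ have degree $\le-\omega$. Then $A,A'$ have no terms of positive degree, $A_0=\theta A_0'$, and
\[
\la RA,C\ra-\la RA',C'\ra=\tfrac12\la\theta A_0',C_0\ra-\tfrac12\la A_0',C_0'\ra .
\]
This cancels the remaining terms of (\ref{gd}). The first line of (\ref{refl}) becomes $\frac12\la(\theta-1)A_0',C_0+C_0'\ra$ and cancels the second line. This proves the first assertion.

Let $\mathcal D^f\subset\mathcal D$ be the subalgebra of finite sums. Equip $\mathcal D^f\oplus\mathcal D^f$ with the difference of the two inner products. For any skew-symmetric operator $\varrho$ in $K\oplus K$, the operator $R\oplus R+\varrho\,(P_0\oplus P_0)$ satisfies the modified classical Yang--Baxter equation. Indeed, it equals $\pm\frac12$ on the subalgebras of positive and negative degree, and it preserves the abelian subalgebra $K\oplus K$, which normalizes them. The bilinear form of a skew solution of this equation, evaluated on $(A,A')$ and $(C,C')$, is a Poisson bracket \cite{LP,FM}. Hence (\ref{gd}) is a Poisson bracket on $\mathcal D^f$. On $\MM\cap\mathcal D^f$ it vanishes if $\xi$ has degree $\le-\omega$. It also vanishes if $\xi$ has only terms of positive degree, because the same is then true of $A,A'$. So $\MM\cap\mathcal D^f$ is a Poisson submanifold. Each instance of the Jacobi identity involves finitely many coefficients, so it holds on $\MM$. The brackets of $u_1,u_2,\dots$ do not involve the $v_j$, so (\ref{gd}) descends to $\GG$.

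For (\ref{refl}) we pass to the fixed points of an involution, as was done for Stokes matrices in \cite{B,X}. Take the Poisson bracket on $\mathcal D^f$ given by the first two terms of (\ref{refl}) plus one half of its second line. The anti-involution $(gD^\gamma)^*=D^{-\gamma}g$ preserves the inner product, anticommutes with $R$ and exchanges left and right gradients. Therefore it preserves this bracket. Put $\varphi^*(L)=\varphi(L^*)$. At a fixed point, the differential of a $*$-invariant function is determined by its restriction to the fixed subspace. Hence
\[
\tfrac12\{\varphi+\varphi^*,\psi+\psi^*\}=\{\varphi,\psi\}+\{\varphi^*,\psi\}
\]
is a Poisson bracket on the subspace $L=L^*$. The gradients of $\varphi^*$ there are $(A')^*$ and $A^*$. Using $R-\frac12=-P_--\frac12P_0$ in $\{\varphi^*,\psi\}$, we see that this bracket is given by (\ref{refl}). By the first paragraph, the self-adjoint $L$ with leading term $D^\omega$ form a Poisson submanifold. On it, the brackets of the coefficients of $D^{\omega-1},D^{\omega-2},\dots$ involve only these coefficients, any finite number of which can be prescribed. The Jacobi identity on $\GG$ follows.
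\end{proof}

\section{Matrices and classical groups of complex size.}

\subsection{Tame functions.}
Following \cite{PS2}, let $\mathcal A_0$ be the span of the functions $w^jq^{mw}$, $j\in\NN$, $m\in\ZZ$. Since the numbers $q^m$ are distinct, an element of $\mathcal A_0$ which vanishes on a progression $w_0+\NN$ is zero. Also, for each $E\in\mathcal A_0$ there is $E^\sharp\in\mathcal A_0$, unique up to a constant, with $E^\sharp(w+1)-E^\sharp(w)=E(w)$. Both facts extend coefficientwise to $\mathcal A_0((z^{-1}))$.

\begin{definition}
A function $\gamma\mapsto F_\gamma\in K$ on an interval of $\Gamma$ is \emph{tame} if the interval can be cut into finitely many intervals $[\alpha,\beta)$, on each of which $F_\gamma=E(\bar\gamma)$ for some $E\in\mathcal A_0((z^{-1}))$. Its \emph{sum} $\sum_\gamma F_\gamma\in K$ is obtained by adding the quantities $E^\sharp(\bar\beta)-E^\sharp(\bar\alpha)$.
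\end{definition}

Tame functions form a ring. They remain tame after a translation or reflection of $\Gamma$, and after the substitution $F_\gamma\mapsto\h^{\pm\gamma}F_\gamma$.

\begin{lemma}\label{sum}
The sum is well defined, $K$-linear, and invariant under translations and reflections. For finitely supported functions it is the ordinary sum. If $F$ is tame on $[\alpha,\beta)$, the equation
\[
X_{\gamma+1}-X_\gamma=F_\gamma
\]
has a unique tame solution on $[\alpha,\beta]$ with a prescribed value at one of the end points, and $X_\beta-X_\alpha=\sum_\gamma F_\gamma$. Existence and uniqueness also hold for the equation $\h X_{\gamma+1}-X_\gamma=F_\gamma$.
\end{lemma}

\begin{proof}
The sum does not change when the partition is refined. On a finite interval it telescopes to the ordinary sum. An infinite interval $[\alpha,\beta)$ contains $\alpha+\NN$, so on it $E$ is determined by $F$. Thus the sum is well defined. It is invariant because $E(w+c)$ and $E(-w)$ have the primitives $E^\sharp(w+c)$ and $-E^\sharp(1-w)$.

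The function $X_\gamma=X_\alpha+\sum_{\alpha\le i<\gamma}F_i$ is a tame solution. Every tame solution has this form, since translation invariance gives $\sum_{\alpha\le i<\gamma}(X_{i+1}-X_i)=X_\gamma-X_\alpha$. The second equation is reduced to the first by applying $\h^\gamma$.
\end{proof}

Sums are taken coefficientwise in $z$. Hence they commute with $\h$, and $\int\sum_\gamma\h^\gamma F_\gamma=\int\sum_\gamma F_\gamma$.

\subsection{The algebras $\fM_\nu$ and their trace.}

\begin{definition}
For $\nu>0$ in $\Gamma$, the space $\fM_\nu$ consists of the matrices $X=(X_{ij})$ over $K$, with $i,j\in[0,\nu)\subset\Gamma$, such that
\begin{enumerate}
\item each diagonal $i\mapsto X_{i,i+\gamma}$ is tame, and is finitely supported if $\gamma\notin\ZZ$;
\item the numbers $\gamma$ of the non-zero diagonals form a well ordered set.
\end{enumerate}
The least of these numbers is denoted by $\ord X$, with $\ord0=+\infty$. We put $\Tr X=\sum_iX_{ii}$.
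\end{definition}

\begin{proposition}
With the usual matrix product, $\fM_\nu$ is an associative algebra, and $\Tr XY=\Tr YX$. The form $\int\Tr XY$ is non-degenerate. Any power series in finitely many strictly upper triangular elements of $\fM_\nu$ belongs to $\fM_\nu$.
\end{proposition}

\begin{proof}
By Neumann's lemma, each diagonal of a product or of such a power series is a finite sum of products of translated diagonals, and condition (2) holds. If the number of the diagonal is not an integer, one factor in each product is finitely supported. The identity for the trace reduces to $\sum_iX_{i,i+\gamma}Y_{i+\gamma,i}=\sum_iY_{i,i-\gamma}X_{i-\gamma,i}$, which is translation invariance. The form is non-degenerate because $\fM_\nu$ contains the matrix units $E_{ij}$.
\end{proof}

By a \emph{row} we mean a row with well ordered support, and by a \emph{column} a column whose support is well ordered for the opposite order. Matrices from $\fM_\nu$ act on rows and on columns. For a column $c$ and a row $b$, the product $bc$ is a finite sum, $cb\in\fM_\nu$, and $\Tr cb=bc$. We denote the coordinate columns by $e_i$ and the coordinate rows by $e_i^t$. We put $e=e_0$ and $f=e_{\nu-1}^t$.

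\subsection{Classical groups and Coxeter elements.}\label{groups}
In type $\mathsf A$ we take
\[
\fg=\fM_\omega,\quad\la X,Y\ra=\int\Tr XY,\quad\Lambda=\sum_iE_{i+1,i},\quad\YY=\Lambda+\fb,\quad s=\Lambda+E_{0,\omega-1}.
\]

For the types $\mathsf B,\mathsf C,\mathsf D$ let $(\epsilon,n_0)$ be $(1,1)$, $(-1,0)$, $(1,2)$, respectively, and let $\nu=2\omega+n_0$. For $0\le i<\omega$ put $\bar e_i=e_{\nu-1-i}$. Let $W$ be the space of columns supported in $[0,\omega)$, and let $V_0$ be the span of the $n_0$ middle coordinate columns. Define a bilinear form on columns, with antidiagonal Gram matrix, by
\[
(e_i,\bar e_i)=1,\qquad(\bar e_i,e_i)=\epsilon,
\]
the antidiagonal entries on $V_0$ being $1$. Let $x^\dagger$ be the row $(x,\cdot)$; thus $e^\dagger=f$. The adjoint $X^\dagger$ of a matrix is, up to signs, its transpose in the antidiagonal. This operation preserves $\fM_\nu$ and the trace, and $(xy^\dagger)^\dagger=\epsilon yx^\dagger$. We put
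\[
G=\{\cL\in\fM_\nu:\cL^\dagger=\cL^{-1}\},\qquad\fg=\{X\in\fM_\nu:X^\dagger=-X\},\qquad\la X,Y\ra=\tfrac12\int\Tr XY,
\]
and write $x\wedge y=xy^\dagger-\epsilon yx^\dagger\in\fg$. The Coxeter element $s\in G$ is defined by
\[
se_i=e_{i+1},\quad s\bar e_i=\bar e_{i+1}\quad(i<\omega-1),\qquad se_{\omega-1}=\bar e_0,\quad s\bar e_{\omega-1}=\epsilon e_0 .
\]
On $V_0$ it acts by $-1$ in type $\mathsf B$, and it exchanges the two basis vectors in type $\mathsf D$. The constraint surface is $\YY=NsN$, with tangent space $\fn\cL+\cL\fn$ at $\cL$. If $\omega$ is replaced by an integer $n$, these are the usual Coxeter cells of types $\mathsf B_n$, $\mathsf C_n$, $\mathsf D_{n+1}$. Thus $2\lambda$ plays the role of the Coxeter number.

In type $\mathsf C$ we also consider a subgroup. Let $\Sigma$ be the diagonal matrix equal to $1$ on $e_j$ and $\bar e_{\omega-1-j}$, $j\in\NN$, and to $-1$ on the other basis vectors. It is not tame, but conjugation by $\Sigma$ changes only finitely many entries on each diagonal of an element of $\fM_\nu$. So it defines an involutive automorphism $\iota$ of $\fM_\nu$. This automorphism fixes $s$ and $\fh$, preserves the trace, and commutes with $\h$ and, since $\Sigma^\dagger=-\Sigma$, with $\dagger$. We denote by $G^\circ$, $N^\circ$ the fixed subgroups and put $\YY^\circ=N^\circ sN^\circ$. Covectors on $G^\circ$ are the $\iota$-fixed covectors on $G$.

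\section{Gauge orbits and the cross-section theorem.}

In type $\mathsf A$ let $\Sl$ be the set of companion matrices
\begin{equation}\label{compA}
\cL=\Lambda-\sum_{0\le j<\omega}u_{j+1}E_{0j}.
\end{equation}
We identify it with $\MM$ by means of the coefficients $u_\gamma$. In the other types let $\Sl$ be the set of matrices
\begin{equation}\label{compB}
\cL=\exp(-x\wedge e)\,s,\qquad x\in W\oplus V_0 .
\end{equation}
It maps onto $\GG$ by
\begin{equation}\label{proj}
\cL\longmapsto L=D^\omega+\sum_{i=1}^\infty D^{\omega-i}\,\h^{-1}(x_{\omega-i}).
\end{equation}
In type $\mathsf C$ the involution $\iota$ changes the signs of the $x_j$ with $j\in\NN$ and keeps the others. So (\ref{proj}) is a bijection from the set $\Sl^\circ$ of fixed points onto $\GG$.

\begin{theorem}\label{cross}
In each of the four types, and for every $\lambda\in\CC$:
\begin{enumerate}
\item each $\cL\in\YY$ is brought into $\Sl$ by exactly one $T\in N$;
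\item at a point of $\Sl$, the tangent space to $\YY$ is the sum of the tangent spaces to $\Sl$ and to the orbit.
\end{enumerate}
The same holds for $\YY^\circ$, $N^\circ$, $\Sl^\circ$.
\end{theorem}

In finite rank such theorems are proved in \cite{FRS,SS}. Here induction on the number of the diagonal is not possible. We replace it by a special case of the ultrametric fixed point theorem \cite{PC}.

\begin{lemma}\label{fix}
Let $\mathcal W$ be a space of upper triangular matrices in $\fM_\nu$, $\nu<3\omega$, defined by linear conditions on each diagonal separately. If $Q:\mathcal W\to\mathcal W$ satisfies $\ord(Q(x)-Q(y))>\ord(x-y)$ for $x\ne y$, then $1+Q$ is bijective.
\end{lemma}

\begin{proof}
Injectivity is clear. Given $b\in\mathcal W$, we look for a fixed point of $F(x)=b-Q(x)$. Take any $x_0$ and put $x_{n+1}=F(x_n)$. If no $x_n$ is fixed, the numbers $\gamma_n=\ord(x_{n+1}-x_n)$ increase strictly in $[0,\nu)$, so they eventually stay in one coset of $\ZZ$. The diagonals with numbers below $\gamma_n$ do not change after the $n$-th step. Let $y\in\mathcal W$ have these stabilized diagonals, and zeros on the diagonals whose numbers exceed all $\gamma_n$. Then $\ord(y-x_n)\ge\gamma_n$, whence $\ord(F(y)-y)>\gamma_n$ for all $n$. So either $y$ is fixed, or $\ord(F(y)-y)$ lies in a higher coset. In the second case we start again from $y$. The process stops, since $[0,\nu)$ meets only finitely many cosets.
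\end{proof}

\begin{proof}[Proof of theorem \ref{cross}]
\emph{Type $\mathsf A$.} Let $\fu$ be the space of matrices supported in the first row. The element $T=1+X$ takes $\Lambda+H$, $H\in\fb$, to $\Lambda+U$, $U\in\fu$, if and only if
\[
\ell(X,U)+\h(X)H-UX=-H,\qquad\ell(X,U)=\h(X)\Lambda-\Lambda X-U .
\]
Fix $\gamma\ge0$. Put $y_i=X_{i,i+\gamma+1}$, $y_{-1}=U_{0\gamma}$ and $y_{\omega-\gamma-1}=0$. The $\gamma$-th diagonal of $\ell(X,U)$ is $\h y_i-y_{i-1}$, $0\le i<\omega-\gamma$. By lemma \ref{sum}, the map $\ell:\fn\oplus\fu\to\fb$ is bijective, and
\[
\ord X>\ord\ell(X,U),\qquad\ord U\ge\ord\ell(X,U).
\]
Therefore $\h(X)H-UX$, regarded as a function of $\ell(X,U)$, satisfies the hypothesis of lemma \ref{fix}. This proves (1). At $\cL=\Lambda+U$ we have
\[
\h(X)\cL-\cL X-\delta U=\ell(X,\delta U)+\h(X)U-UX,
\]
and the same lemma gives (2).

\emph{Types $\mathsf B,\mathsf C,\mathsf D$.} Put $\fu=\{x\wedge e:x\in W\oplus V_0\}$ and $\fn^s=\fn\cap s^{-1}\fn s$. We first show that the map
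\[
\ell:\fn^s\oplus\fu\to\fn,\qquad\ell(X,U)=sXs^{-1}-\h X+U,
\]
is bijective, and that
\begin{equation}\label{est}
\ord X,\ \ord(sXs^{-1}),\ \ord U\ \ge\ \ord\ell(X,U).
\end{equation}
Write $\fn=\fn_1\oplus\fn_2$. Here $\fn_1$ consists of combinations of $e_i\wedge\bar e_j$, $i<j<\omega$, and $\fn_2$ of combinations of $e_i\wedge e_j$ and $e_i\wedge w$, with $i,j<\omega$ and $w\in V_0$. All diagonals of an element of $\fn_2$ are finitely supported, so any set of its terms again forms an element of $\fn_2$.

Let $\kappa$ be the operator in $\fn_2$ which kills $\fu$, that is, the terms containing $e_0$, and applies $\Ad s^{-1}$ to the other terms:
\[
e_i\wedge e_j\mapsto e_{i-1}\wedge e_{j-1},\qquad e_i\wedge w\mapsto e_{i-1}\wedge s^{-1}w .
\]
It does not decrease $\ord$, and $\kappa^2$ increases it. By lemma \ref{fix}, the operator $1-\h^2\kappa^2$ is bijective, and it preserves $\ord$. Hence the same is true of its factor $1-\h\kappa$.

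The operator $\Ad s$ sends the terms of $\fn_2$ containing $e_{\omega-1}$ to distinct lower triangular terms. On $\fn_1$ it acts by
\[
e_i\wedge\bar e_j\mapsto e_{i+1}\wedge\bar e_{j+1}\quad(j<\omega-1),\qquad e_i\wedge\bar e_{\omega-1}\mapsto\epsilon\,e_{i+1}\wedge e_0\in\fu,
\]
and does not decrease $\ord$. Thus $\fn^s=\fn_1\oplus\kappa\fn_2$; write $X=X_1+X_2$ accordingly. Let $y_i$ be the coefficient of $e_i\wedge\bar e_{i+\gamma}$ in $X_1$, and put $y_{-1}=0$. The same coefficient in $\ell(X,U)$ is $y_{i-1}-\h y_i$. By lemma \ref{sum}, every $\fn_1$-component of $\ell(X,U)$ arises from a unique $X_1$, which has the same $\ord$. Next, the pairs $(X_2,U)$ correspond bijectively to the elements $Y=sX_2s^{-1}+U\in\fn_2$, with $X_2=\kappa Y$, and $\ell(X_2,U)=(1-\h\kappa)Y$. Hence $\ell$ is bijective and (\ref{est}) holds.

Every point of $NsN$ is gauge equivalent to some $\exp(H)s$, $H\in\fn$. If $T=\exp X$ takes it to $\exp(U)s$, then $sTs^{-1}\in N$, so $X\in\fn^s$. The equation to be solved is
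\[
H=\log\big(\exp(-\h X)\exp(U)\exp(sXs^{-1})\big)=\ell(X,U)+Q(X,U).
\]
Here $Q$ is a power series in the strictly upper triangular matrices $\h X$, $U$, $sXs^{-1}$, with all terms of degree at least two. By (\ref{est}), lemma \ref{fix} applies to $Q\circ\ell^{-1}$. This proves (1).

At $\cL=\exp(U)s$, every tangent vector to $\YY$ equals $Y\cL$, $Y\in\fn$, modulo vectors tangent to the orbit. For $X\in\fn^s$ and $\delta U\in\fu$, the expression
\[
\big(\cL X-\h(X)\cL+\delta(\exp U)s\big)\cL^{-1}
\]
is $\ell(X,\delta U)$ plus terms containing $U$ as an extra factor. By lemma \ref{fix} it takes every value $Y\in\fn$. This proves (2).

Finally, if $\cL\in\YY^\circ$, the element $T$ in (1) is fixed by $\iota$ because it is unique. Assertion (2) for $G^\circ$ follows by averaging over $\iota$.
\end{proof}

\section{The choice of r-matrix and resonances.}

Let $\Theta=\h^{-1}\Ad s$. It is an orthogonal operator in $\fh$. Put $\fh'=\{y\in\fh:y_{\omega-1}=0\}$ in type $\mathsf A$, and $\fh'=\fh$ otherwise.

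\begin{lemma}\label{crit}
An r-matrix admits the reduction if and only if
\begin{equation}\label{cond}
\big\la Z_X^0,\ \tfrac12(\Theta+1)y-r^0(\Theta-1)y\big\ra=0
\end{equation}
for all invariant covectors $X$ and all $y\in\fh'$. At every point of $\YY$, the elements $Z_Y^0$ with $Y$ conormal fill $(\Theta-1)\fh'$.
\end{lemma}

\begin{proof}
We claim that the gradients of a conormal covector $Y$ lie in $\fb$, that $\nabla^0=s(\nabla')^0s^{-1}$, and that $y=(\nabla')^0$ runs over $\fh'$. Then $Z_Y^0=(\Theta-1)y$ and $\bar Z_Y^0=(\Theta+1)y$, so the left side of (\ref{cond}) is $\pi(X,Y)$.

In type $\mathsf A$ the conormal covectors are the elements $d\in\fn$, and $(d\cL)_{ii}=d_{i,i+1}$, $(\cL d)_{ii}=d_{i-1,i}$. In the other types, a covector at $\cL=T_1sT_2$ is conormal if and only if $\nabla,\nabla'\in\fb$. We then take diagonal parts in
\[
T_1^{-1}\nabla T_1=s(T_2\nabla'T_2^{-1})s^{-1}.
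\]
Any $y\in\fh$ is obtained from $\nabla'=T_2^{-1}yT_2$. The same argument applies to $G^\circ$.
\end{proof}

In type $\mathsf A$ an element of $\fh$ is a tame function $F$ on $[0,\omega)$. In the other types such a function defines the element of $\fh$ equal to $F_i$ on $e_i$, to $-F_i$ on $\bar e_i$ and to $0$ on $V_0$. These elements exhaust $\fh$, apart from an orthogonal summand $\mathfrak{so}(V_0)\simeq K$ in type $\mathsf D$. In all types $\la F,F'\ra=\int\sum_{0\le i<\omega}F_iF_i'$. Put
\[
\tilde F_i=\h^iF_i,\qquad S_i=\sum_{0\le j<i}\tilde F_j,\qquad JF=S_\omega .
\]
For a skew multiplier $a$ define
\begin{equation}\label{ra}
(r_a^0F)_i=\h^{-i}\Big(\big(a+\tfrac12\big)JF-\tfrac12(S_i+S_{i+1})\Big).
\end{equation}
This operator commutes with $\h$. It is skew-symmetric, since by lemma \ref{sum}
\[
\la r_a^0F,F'\ra+\la F,r_a^0F'\ra=\int\Big(JF\cdot JF'-\sum_i(S_{i+1}S'_{i+1}-S_iS_i')\Big)=0 .
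\]

In type $\mathsf A$ we have $\la Z_X,1\ra=0$ for every covector. So $\pi$ depends only on the bilinear form of $r^0$ on the subspace $1^\perp\subset\fh$, and we call two r-matrices \emph{equivalent} if these forms coincide.

\begin{theorem}\label{rA}
In type $\mathsf A$, for every $\lambda\in\CC$, an r-matrix admits the reduction if and only if it is equivalent to the r-matrix with $r^0=r_a^0$ for some skew multiplier $a$. This multiplier is unique.
\end{theorem}

\begin{proof}
The equation $F=(\Theta-1)y$, $y\in\fh'$, reads
\begin{equation}\label{rec}
\tilde y_{i-1}-\tilde y_i=\tilde F_i,\qquad0\le i<\omega,
\end{equation}
with $\tilde y_{-1}=\tilde y_{\omega-1}=0$. By lemma \ref{sum}, the tame solutions of (\ref{rec}) are $\tilde y_{i-1}=\tilde y_{-1}-S_i$. Therefore
\begin{equation}\label{sol}
\tilde y_{-1}-\tilde y_{\omega-1}=JF,\qquad
\h^i\big(\tfrac12(\Theta+1)y\big)_i=\tilde y_{-1}-\tfrac12(S_i+S_{i+1}).
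\end{equation}
It follows that $(\Theta-1)\fh'=\ker J$ and that every $r_a^0$ satisfies (\ref{cond}).

Let $K'\subset K$ be the subspace of series without constant term; then $1^\perp=J^{-1}K'$. At $\cL=\Lambda+E_{00}$ the covector $d=\mathrm{diag}(\h^{-i}g)$ is invariant and has $Z^0=(\h^{-1}g-g)E_{00}$. Adding conormal covectors, we see that $Z_X^0$ takes all values in $1^\perp$.

Suppose that $r^0$ satisfies (\ref{cond}), and put $\Delta=r^0-r_0^0$. Then $\la\Delta F,F'\ra=0$ for $F\in\ker J$ and $F'\in1^\perp$. Hence for $F,F'\in1^\perp$
\[
\la\Delta F,F'\ra=\la\Delta(JF\cdot E_{00}),JF'\cdot E_{00}\ra=\la aJF,JF'\ra,
\]
where $a$ is the compression of $\Delta$ to $K'E_{00}\simeq K'$, extended by $a1=0$. It is skew-symmetric and commutes with $\h$. So $r^0$ is equivalent to $r_a^0$. The multiplier is unique because $J(1^\perp)=K'$.
\end{proof}

\begin{theorem}\label{rB}
For the groups of types $\mathsf B,\mathsf C,\mathsf D$ and for $G^\circ$, an r-matrix admitting the reduction exists if and only if
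\begin{equation}\label{nonres}
q^{m\lambda}\neq-1\quad\text{for all }m\in\ZZ .
\end{equation}
In this case it is unique, and $r^0=\frac12(\Theta+1)(\Theta-1)^{-1}$. On tame functions on $[0,\omega)$ this operator equals $r_a^0$ with $a=\frac12\,\frac{1-\theta}{1+\theta}$.
\end{theorem}

\begin{proof}
On $\mathfrak{so}(V_0)$ we have $\Theta=-\h^{-1}$, so $\Theta-1$ is invertible there. On tame functions, the equation $F=(\Theta-1)y$ is again (\ref{rec}). But now $y_{-1}=-y_{\omega-1}$, that is, $\tilde y_{\omega-1}=-\theta\tilde y_{-1}$. By (\ref{sol}) this boundary condition means that $(1+\theta)\tilde y_{-1}=JF$.

If (\ref{nonres}) holds, then $1+\theta$ is invertible, and hence so is $\Theta-1$. The elements $Z_X^0$ then fill $\fh$, and (\ref{cond}) is equivalent to $r^0=\frac12(\Theta+1)(\Theta-1)^{-1}$. This operator is skew-symmetric because $\Theta$ is orthogonal. Comparing (\ref{sol}) with (\ref{ra}) we get $a+\frac12=(1+\theta)^{-1}$.

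Suppose now that $q^{m\lambda}=-1$; then $m\ne0$. The element $y$ with $\tilde y_i=z^m$ satisfies $\Theta y=y$. So (\ref{cond}) requires $\la Z_X^0,y\ra=0$ for all invariant $X$, whatever $r^0$ is. Lemma \ref{diffB} below, which does not involve the r-matrix, gives for $k=\omega+1$ an invariant covector with
\[
\la Z_X^0,y\ra=-\int z^m(1+\h^{-k})(g\mu_k)=-(1-q^m)\int z^mg\mu_k .
\]
Here $g\in K$ is arbitrary, and $\mu_k\ne0$ at the point (\ref{compB}) with $x=e_{\omega-1}$. So (\ref{cond}) fails. For $G^\circ$ we average $X$ over $\iota$, which does not change $Z_X^0$.
\end{proof}

\section{Explicit formulas for the quotient brackets.}

\subsection{The general linear case and the uniqueness theorem.}

\begin{theorem}\label{mainA}
In type $\mathsf A$, for every $\lambda\in\CC$ and every skew multiplier $a$, the reduction with $r^0=r_a^0$ gives the Poisson bracket (\ref{gd}) on $\YY/N\simeq\MM$.
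\end{theorem}

Let $\cL$ be the companion matrix (\ref{compA}) of $L\in\MM$. By linearity we may take
\[
\xi=D^{\alpha-\omega}g,\qquad\eta=D^{\beta-\omega}g',\qquad0<\alpha,\beta\le\omega .
\]
For $0\le i,j<\omega$ put
\[
\Psi_i=D^{\omega-1-i},\qquad\Phi_j=\sum_{0\le\gamma\le j}u_\gamma D^{j-\gamma},\qquad H_{ij}=(\Psi_i\xi\Phi_jD)_0 .
\]
The following formula for the differential extends the one used in \cite[section 2]{PS1} for operators of integer order.

\begin{lemma}\label{diffA}
The matrix $d_{ij}=-(\Psi_i\xi\Phi_j)_0$ belongs to $\fM_\omega$ and is a differential of $\varphi=\la L,\xi\ra$. Its gradients are
\[
\h^{-1}\nabla=-H+eb,\quad\nabla'=-H+cf,\qquad\text{where}\quad b_j=\h^{-1}(A\Phi_j)_0,\quad c_i=(\Psi_iA')_0 .
\]
\end{lemma}

\begin{proof}
We have $d_{ij}=0$ for $i<\alpha-1$, and
\begin{equation}\label{dij}
d_{ij}=-\h^{\alpha-1-i}(g\,u_{\alpha-1+j-i})\quad\text{for }i\ge\alpha-1,
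\end{equation}
where $u_\gamma=0$ for $\gamma<0$. Hence $d\in\fM_\omega$. Along $\Sl$,
\[
\la d,\delta\cL\ra=\int\sum_j\delta u_{j+1}(\Psi_j\xi)_0=\la\delta L,\xi\ra .
\]
The formula for $\nabla=\cL d$ follows from
\[
\Psi_{i-1}=D\Psi_i,\qquad\sum_ju_{j+1}\Psi_j=L-D\Psi_0,
\]
and from the identity $(DY)_0=\h(YD)_0$ in $\mathcal D$. The formula for $\nabla'=d\cL$ follows from
\[
\Phi_{j+1}-u_{j+1}=\Phi_jD,\qquad u_\omega=L-\Phi_{\omega-1}D .
\]
Thus $Z=eb-cf$ is upper triangular, and $d$ is invariant.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainA}]
Let $X,Y$ be the differentials of $\varphi,\psi$ given by the lemma, with $b,c$ referring to $X$. Since $\frac12\bar Z_Y=\nabla'_Y+\frac12Z_Y=\h^{-1}\nabla_Y-\frac12Z_Y$, and since $Z_Ye=\h^{-1}(C_0)e$ and $fZ_Y=-C_0'f$, we have
\begin{equation}\label{half}
\tfrac12\la Z_X,\bar Z_Y\ra=\int b\,\nabla'_Y\,e-\int f\,(\h^{-1}\nabla_Y)\,c+\tfrac12\la A_0,C_0\ra-\tfrac12\la A_0',C_0'\ra .
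\end{equation}
By the lemma,
\begin{align*}
\int b\,\nabla'_Y\,e&=-\int\sum_j(A\Phi_j)_0\,(D^{\omega-j}\eta)_0,\\
\int f\,(\h^{-1}\nabla_Y)\,c&=-\int\sum_j(\eta\Phi_jD)_0\,(\Psi_jA')_0 .
\end{align*}
Put $P=P_++P_0$, and let $\beta<\omega$. Only $j=\beta$ contributes to the first sum, and $\Phi_\beta g'=PC$. So the first expression equals $-\la A,PC\ra$. In the second sum $\Phi_jD=P_+(L\Psi_j^{-1})$, so that $(\eta\Phi_jD)_0=(C'\Psi_j^{-1})_0$. So the second expression equals $-\la A',PC'\ra$. If $\beta=\omega$, both expressions vanish, and $\la A,PC\ra=\la A',PC'\ra$ because $PC=C$, $PC'=C'$. In both cases, since $P-\frac12P_0=R+\frac12$, formula (\ref{half}) gives
\[
\tfrac12\la Z_X,\bar Z_Y\ra=\la RA,C\ra-\la RA',C'\ra .
\]

The function $F=Z_X^0$ is supported at the two end points, with
\[
\tilde F_0=\h^{-1}A_0,\qquad\tilde F_{\omega-1}=-\h^{-1}\theta A_0',
\]
and likewise for $F'=Z_Y^0$. By (\ref{ra}),
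\[
\la r_a^0F,F'\ra=\la aJF,JF'\ra+\tfrac12\la\tilde F_{\omega-1},\tilde F_0'\ra-\tfrac12\la\tilde F_0,\tilde F'_{\omega-1}\ra .
\]
These are the last three terms of (\ref{gd}).
\end{proof}

\begin{corollary}\label{old}
For every $\lambda\in\CC$ and every skew multiplier $a$, formula (\ref{ra}) defines an r-matrix on the algebra $L\mathfrak{gl}_q^\lambda$ of \cite{PS2} which admits the reduction. The quotient bracket on $\GG$ is (\ref{gd}).
\end{corollary}

\begin{proof}
The $n$-th diagonal of a matrix from $L\mathfrak{gl}_q^\lambda$ is given, for large $i\in\NN$, by an element $E_n\in\mathcal A_0((z^{-1}))$. Continue it to the far end by the values $E_n(\bar\imath)$, and let the diagonals with non-integer numbers be zero. By \cite[Proposition 3.4]{PS2}, we have $E_n(\lambda-l)=0$ for $1\le l\le n$. So the terms of a product which would pass through indices $\ge\omega$ vanish. We obtain an embedding of algebras $L\mathfrak{gl}_q^\lambda\subset\fM_\omega$ which preserves the trace, and $r_a^0$ preserves the diagonal part of its image. Invariant and conormal covectors remain such in $\fM_\omega$, so the reduction is admitted.

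The cross-section of \cite[Theorem 4.1]{PS2} consists of the matrices (\ref{compA}) with all $v_j=0$. For $\alpha\in\NN$, the lower triangular part of (\ref{dij}), including the main diagonal, belongs to $L\mathfrak{gl}_q^\lambda$. It differs from $d$ by a conormal covector, so it is a differential for both reductions. Hence the two quotient brackets of $u_1,u_2,\dots$ agree.
\end{proof}

For $\lambda\ne0$, the operator $r_a^0$ is that of \cite[Theorem 5.4]{PS2} with $\bar B=\lambda a$. If $q^\lambda$ is not a root of unity, the substitution $a=\frac12\frac{1+\theta}{1-\theta}+\Delta$ on $K'$ turns corollary \ref{old} into \cite[Theorem 6.1]{PS2}.

\begin{remark}
For fixed $a$, the bracket (\ref{gd}) of the coefficients $u_1,u_2,\dots$ does not depend on $\lambda$. Indeed, right multiplication of $L$ by a power of $D$ conjugates $A'$ and changes neither $A$ nor $\theta A_0'$. The size of the matrices appears in the brackets between the two ends. For example, at $L=D^\omega+1$ we have, for every $a$,
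\[
\Big\{\int gu_1,\int g'v_1\Big\}_a=\la(\h-\h^{1-\lambda})g,g'\ra .
\]
\end{remark}

Call the bracket (\ref{gd}) \emph{involutive} if the sum of its last three terms vanishes identically when $A_0=A_0'$ and $C_0=C_0'$. This is the condition imposed in \cite{PS1,PS2}. The second end allows another natural condition. The coefficient $v_0$ plays the role of the determinant of $\cL$, and passing to the special linear case requires it to be a Casimir.

\begin{theorem}\label{uniq}
Distinct multipliers give distinct brackets (\ref{gd}), even on $\GG$. The following are equivalent:
\begin{enumerate}
\item $q^\lambda$ is not a root of unity;
\item exactly one of the brackets (\ref{gd}) is involutive;
\item $v_0$ is a Casimir of one of the brackets (\ref{gd}).
\end{enumerate}
In this case both (2) and (3) single out $a_m=\frac12\,\frac{1+q^{m\lambda}}{1-q^{m\lambda}}$, $m\ne0$.
\end{theorem}

\begin{proof}
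The element $C_0-\theta C_0'$ always lies in $K'$. If $u_1=1$ and $\eta=D^{1-\omega}g'$, it equals $(1-\h)g'$, which is an arbitrary element of $K'$. So the bracket on $\GG$ determines $a$.

Involutivity means that $a(2-\theta-\theta^{-1})=\frac12(\theta-\theta^{-1})$, that is,
\[
a_m(1-q^{m\lambda})^2=\tfrac12(1-q^{2m\lambda}).
\]
This gives the stated value of $a_m$ if $q^{m\lambda}\ne1$, and no condition if $q^{m\lambda}=1$. Hence (1) and (2) are equivalent.

For $\xi=g$ the symbols $A,A'$ have no terms of negative degree, and $A_0=A_0'=gv_0$. Using $R-\frac12$ in (\ref{gd}) we find
\[
\Big\{\int gv_0,\psi\Big\}_a=\big\la\big(a(1-\theta)-\tfrac12(1+\theta)\big)(gv_0),\ C_0-\theta C_0'\big\ra .
\]
So $v_0$ is a Casimir if and only if $a_m(1-q^{m\lambda})=\frac12(1+q^{m\lambda})$ for all $m\neq0$. These equations are solvable exactly in case (1).
\end{proof}

\subsection{The orthogonal and symplectic cases.}

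\begin{theorem}\label{mainB}
Let $\lambda$ satisfy (\ref{nonres}), and take the r-matrix of theorem \ref{rB}.
\begin{enumerate}
\item In each of the types $\mathsf B,\mathsf C,\mathsf D$, the quotient bracket of functionals pulled back from $\GG$ by (\ref{proj}) is the pull-back of the bracket (\ref{refl}).
\item For the group $G^\circ$, the map (\ref{proj}) is a Poisson isomorphism of $\YY^\circ/N^\circ$ onto $\GG$ with the bracket (\ref{refl}).
\end{enumerate}
\end{theorem}

The rest of the section contains the proof. As coordinates we use the coefficients of $L^{-1}$. They are the corner entries of the twisted powers of $\cL$, and are analogous to the moments of the Weyl function used for Coxeter double Bruhat cells in \cite{GSV}.

Let $\cL$ be given by (\ref{compB}). The matrix $-x\wedge e=\epsilon ex^\dagger-xf$ annihilates the columns from $W$ and the row $f$. Therefore, for $0<i<\omega$,
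\begin{equation}\label{act}
\cL e_{i-1}=e_i,\qquad e_i^t\cL=e_{i-1}^t-x_ie^t_{\omega-1},\qquad f\cL=e^t_{\omega-1}.
\end{equation}
Define $\mu_k\in K$, $k\in\Gamma$, by
\[
\tilde L=D^\omega+\sum_{0<i<\omega}D^i\,\h^{-1}(x_i),\qquad\tilde L^{-1}=\sum_kD^{-k}\mu_k\in\mathcal D .
\]
Then $\mu_k=0$ for $k<\omega$ and $\mu_\omega=1$. The symbol (\ref{proj}) has the inverse
\[
M=L^{-1}=\sum_{k\in\omega+\NN}D^{-k}\mu_k .
\]
Put $I=[0,\omega)\cup(\omega+\NN)$.

\begin{lemma}\label{chain}
There are columns $c_i$ and rows $b_j=\chi_j^\dagger$, $i,j\in I$, with $c_i=e_i$ for $i<\omega$ and $b_0=f$, such that
\begin{equation}\label{cb}
c_{i+1}=\h^{-1}(\cL c_i),\qquad b_{j+1}=\h(b_j)\cL,\qquad b_jc_i=\h^{-i}\mu_{i+j}\quad(i+j\in I).
\end{equation}
For $k\in\omega+\NN$ and $n\in\NN$ they satisfy
\begin{equation}\label{pair}
(c_n,c_k)=\h^{-k}\mu_{k-n},\qquad(\chi_k,\chi_n)=\h^n\mu_{k-n}.
\end{equation}
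\end{lemma}

\begin{proof}
Put
\begin{equation}\label{bj}
b_j=\sum_{0\le i<\omega}\h^{-i}(\mu_{i+j})\,e_i^t,\qquad1\le j\le\omega .
\end{equation}
The terms of degree $-j<0$ in $\tilde L^{-1}\tilde L=1$ give
\[
\h^{1-\omega}\mu_{\omega+j}+\sum_{0<i<\omega}x_i\,\h^{1-i}\mu_{i+j}=0 .
\]
Together with (\ref{act}), this shows that the two recursions in (\ref{cb}) hold for the columns and rows defined so far. We use the recursions to define the remaining ones, each of which is reached in finitely many steps.

The recursions give $b_{j+1}c_i=\h(b_jc_{i+1})$. So $\h^i(b_jc_i)$ does not change when a unit is moved between $i$ and $j$. If $i+j\in I$ is not zero, finitely many such moves lead to the range $i<\omega$, $1\le j\le\omega$, where the last formula of (\ref{cb}) is (\ref{bj}). For $i=j=0$ both sides vanish.

Since $\cL$ preserves the form, we have $(c_n,c_k)=\h^{-n}(fc_{k-n})$ and $(\chi_k,\chi_n)=\h^n(b_{k-n}e)$. This gives (\ref{pair}).
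\end{proof}

Fix $k\in\omega+\NN$ and $g\in K$, and put
\[
t_i=c_i\,\h^{-i}(g)\,b_{k-i}\quad(0\le i\le k),\qquad p=\sum_{0\le i<k}t_i .
\]
By (\ref{bj}), the terms with $k-\omega\le i<\omega$ form the matrix with entries $\h^{-i}(g)\h^{-j}(\mu_{k+j-i})$, where $k-\omega\le i<\omega$ and $0\le j<\omega$. This matrix belongs to $\fM_\nu$. There are only finitely many other terms, so $p\in\fM_\nu$. For any row $b$ and column $c$ we have $bpc=\sum_ibt_ic$, with finitely many non-zero terms.

\begin{lemma}\label{diffB}
The covector $X$ with $\nabla'=p-p^\dagger$ is a differential of $\int g\mu_k$, and
\[
Z_X=(t_k-t_0)-(t_k-t_0)^\dagger .
\]
The element $Z_X^0$ corresponds to the function on $[0,\omega)$ which is supported at $0$ and has the value $-(1+\h^{-k})(g\mu_k)$ there.
\end{lemma}

\begin{proof}
By (\ref{cb}), we have $\cL t_i=\h(t_{i+1})\cL$. Summing entrywise we get $\h^{-1}(\cL p\cL^{-1})=p+t_k-t_0$, which gives the formula for $Z_X$. The matrix $t_0=egb_k$ is supported in the first row, and $t_k=c_k\h^{-k}(g)f$ in the last column. Their diagonal entries in these places are $g\mu_k$ and $\h^{-k}(g\mu_k)$. So $X$ is invariant and $Z_X^0$ is as stated.

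A tangent vector $\delta\cL$ to $\Sl$ is a finite sum of products of columns and rows. The value of $X$ on it is
\[
\int\Tr(p\,\cL^{-1}\delta\cL)=\int g\sum_{0\le i<k}\h^i\big(\h(b_{k-i-1})\,\delta\cL\,c_i\big).
\]
Since $\delta\cL\,c_i=\h\,\delta c_{i+1}-\cL\,\delta c_i$, the $i$-th term equals
\[
\h^{i+1}(b_{k-i-1}\,\delta c_{i+1})-\h^i(b_{k-i}\,\delta c_i).
\]
As $\delta c_i=0$ for $i<\omega$, the sum is finite and telescopes to $\h^k(f\delta c_k)=\delta\mu_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainB}]
The coordinates $\mu_{\omega+1},\mu_{\omega+2},\dots$ are related to $u_1,u_2,\dots$ by an invertible triangular substitution. So it suffices to consider $\varphi=\int g\mu_k$ and $\psi=\int g'\mu_l$, with $k,l\in\omega+\NN$. We have $\varphi=\la M,gD^k\ra$, so its gradient with respect to $L$ is $\xi=-MgD^kM$. By proposition \ref{jacobi} this series may be substituted into (\ref{refl}) without truncation. Then $A=-gD^kM$ and $A'=-MgD^k$. Thus, for $n\in\ZZ$,
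\begin{align*}
A_n&=-g\,\h^n(\mu_{k-n}),&A_n'&=-\h^{n-k}(g\mu_{k-n}),\\
C_n&=-g'\,\h^n(\mu_{l-n}),&C_n'&=-\h^{n-l}(g'\mu_{l-n}).
\end{align*}

Let $X,Y$ be the differentials given by lemma \ref{diffB}, and let $t_i'$ be the matrices $t_i$ constructed from $l$ and $g'$. The values of $Z_X^0$ and $Z_Y^0$ at $0$ are $A_0+A_0'$ and $C_0+C_0'$. By theorem \ref{rB} and (\ref{ra}), the term $\la r^0Z_X^0,Z_Y^0\ra$ is the second line of (\ref{refl}).

Let $p'$ be the sum $\sum_{0\le i\le l}t_i'$ with its two extreme terms halved. Then $\frac12\bar Z_Y=p'-(p')^\dagger$, and hence
\begin{equation}\label{four}
\tfrac12\la Z_X,\bar Z_Y\ra=\int\Tr\big((t_k-t_0+t_0^\dagger-t_k^\dagger)\,p'\big),
\end{equation}
where $t_0^\dagger=\epsilon\chi_kgf$ and $t_k^\dagger=\epsilon e\,\h^{-k}(g)c_k^\dagger$. The traces of $t_0t_i'$ and $t_k^\dagger t_i'$ contain the factor $b_{l-i}e=\mu_{l-i}$, so they vanish unless $i\in\NN$. The traces of $t_kt_i'$ and $t_0^\dagger t_i'$ contain the factor $fc_i=\h^{-i}\mu_i$, so they vanish unless $l-i\in\NN$. For $n\in\NN$, lemma \ref{chain} gives
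\begin{align*}
\Tr t_kt'_{l-n}&=\h^{-k}(g\mu_{k+n})\,\h^{n-l}(g'\mu_{l-n})=C_n'\,\h^nA'_{-n},\\
\Tr t_0t'_n&=g\mu_{l-n}\,\h^{-n}(g'\mu_{k+n})=A_{-n}\,\h^{-n}C_n,\\
\Tr t_0^\dagger t'_{l-n}&=g\,\h^n(\mu_{k-n})\,\h^{n-l}(g'\mu_{l-n})=A_nC_n',\\
\Tr t_k^\dagger t'_n&=\h^{-k}(g\mu_{k-n})\,\h^{-n}(g')\,\mu_{l-n}=\h^{-n}(A_n'C_n).
\end{align*}
In the last two lines the factor $\epsilon$ has been absorbed by exchanging the arguments of the form. Summing over $n$, with weight $\frac12$ at $n=0$, we find that (\ref{four}) equals
\[
\la A',(R+\tfrac12)C'\ra-\la A,(R+\tfrac12)C\ra+(A|C')-(A'|C).
\]
This is the first line of (\ref{refl}), which proves (1).

By theorem \ref{cross}, we have $\YY^\circ/N^\circ\simeq\Sl^\circ\simeq\GG$. The functions $\varphi,\psi$ on $\Sl$ are $\iota$-invariant. So at a point of $\Sl^\circ$ the averages of $X,Y$ over $\iota$ are differentials both for $G$ and for $G^\circ$. Thus (2) follows from (1).
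\end{proof}

\begin{remark}
At $L=D^\omega$ all the brackets (\ref{gd}) on $\GG$ vanish, whereas
\[
\Big\{\int gu_i,\int g'u_j\Big\}_{\rm refl}=\delta_{ij}\,\la(\theta-\theta^{-1})g,g'\ra .
\]
So for $q^{2\lambda}\ne1$ the bracket (\ref{refl}) does not belong to the family of \cite{PS2}. For $\lambda=1$ and $L=D^\omega+uD^{\omega-1}+D^{\omega-2}$ one finds
\[
\Big\{\int gu,\int g'u\Big\}_{\rm refl}=2\Big\la\frac{1-\h}{1+\h}(ug),ug'\Big\ra+2\la(\h-\h^{-1})g,g'\ra .
\]
Up to normalization this is the q-deformed Virasoro bracket of \cite{FR1,FRS}, in agreement with $Sp_2=SL_2$.
\end{remark}

\begin{remark}
For the full groups of types $\mathsf B,\mathsf C,\mathsf D$ the quotient has further coordinates, namely the $x_j$ with $j\in\NN$ (and $j\neq0$ in the orthogonal cases) and the $V_0$-component of $x$. Their brackets are not computed here. For $G^\circ$ and in type $\mathsf A$, theorems \ref{mainB} and \ref{mainA} describe the whole quotient.
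\end{remark}

\end{document}
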